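\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\simq}{\sim_{\qq}}

\begin{document}

\title[Boundedness of elliptic Calabi--Yau varieties]
{A short proof of the boundedness of elliptic Calabi--Yau varieties with a section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Cerbo and Svaldi proved that elliptic Calabi--Yau varieties of dimension at
most five which have a rational section and are not of product type are bounded
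in codimension one. We give a short proof that is the same in every dimension.
It rests on a bound for multiplicities of divisors at a general point of a tower
of Fano fibrations. It uses neither complements nor any boundedness theorem for
Fano varieties or Fano fibrations.
\end{abstract}

\maketitle

\section{Introduction}

A variety with numerically trivial canonical class has no preferred
polarisation. This is the basic obstacle to showing that Calabi--Yau varieties of
a given dimension are \emph{bounded}, that is, fit into finitely many families.
An elliptic fibration gives a way to look for a polarisation, and Gross
\cite{Gro94} used it to obtain a finiteness theorem for threefolds. The following
statement, for $n\le5$, is the main result of Di Cerbo and Svaldi
\cite[Theorem~1.1]{DS21}. The notion of product type is recalled in
\S\ref{sec.cbf}.

\begin{theorem}\label{thm.main}
Fix an integer $n\ge2$. There are projective morphisms
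$\mathcal Y\to\mathcal X\to T$ of schemes of finite type with the following
property. Let $Y\to X$ be an elliptic fibration such that
\begin{enumerate}
\item $Y$ is an $n$-dimensional terminal projective variety with $K_Y\equiv0$,
\item $Y$ is not of product type, and
\item the fibration has a rational section.
\end{enumerate}
Then for some closed point $t\in T$ there are isomorphisms in codimension one
$Y\dashrightarrow\mathcal Y_t$ and $X\dashrightarrow\mathcal X_t$ which commute
with the fibrations.
\end{theorem}

The proof in \cite{DS21} turns $X$ into a tower of Mori fibre spaces and bounds
the varieties in the tower one at a time. It uses the BAB theorem and the
accompanying bound on log canonical thresholds \cite{Bir21}, Birkar's theorem on
singularities of bases \cite{Bir16}, Alexeev's theorem on surfaces \cite{Ale94},
and a division into cases by dimension. A further argument moves the section to a
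model where it is plt and relatively nef, and estimates intersection numbers
there.

Birkar, Di Cerbo and Svaldi \cite{BDS20} treated all dimensions when $X$ is
rationally connected and $K_Y$ has bounded index. Han and Jiang \cite{HJ22}
shortened the part of that proof which concerns $X$, and theirs is the shortest
earlier route known to us. Both papers rely on the theory of complements
\cite{Bir19} and on Birkar's boundedness theorem for Fano type fibrations
\cite{Bir22}, which builds on BAB. Further results in all dimensions are in
\cite{Jiao22,Bir23}. Our contribution is the proof, not the range of dimensions.

We do not use any of the results just listed, and we never bound the Fano fibres
or the intermediate bases. One volume estimate on the top of the tower is enough.
It is stated in terms of the generalised pairs of \S\ref{sec.gen}.

\begin{theorem}\label{thm.vol}
Fix positive integers $d,p$ and a DCC set $I\subset[0,1]$. There is a number
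$v=v(d,p,I)$ with the following property. Let
\[
X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots\xrightarrow{f_k}X_{k+1}=\mathrm{pt}
\]
be contractions of projective varieties such that $\dim X_1\le d$ and, for every
$i\le k$,
\begin{enumerate}
\item $K_{X_i}$ is $\qq$-Cartier,
\item the general fibre of $f_i$ is Fano of positive dimension, and
\item $X_i$ carries a generalised Calabi--Yau pair of type $(I,p)$.
\end{enumerate}
Let $g_i\colon X_1\to X_i$ be the composite. Then $-\sum_{i\le k}g_i^*K_{X_i}$
is big, and its volume is at most $v$.
\end{theorem}

\subsection{Strategy of the proof}
The volume of a big divisor $N$ is bounded in terms of $\tau(N)$, the supremum of
the multiplicities at a general point of effective divisors $E\simq N$. For one
step $f\colon X\to Z$ of the tower we prove
\[
\tau(-K_X+f^*L)\le d/t+\tau(L-K_Z/t),
\]
where $t>0$ comes from the ACC theorems of Birkar and Zhang \cite{BZ16}.
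Iterating this inequality gives Theorem~\ref{thm.vol}.

When the tower lies under $Y$, the canonical bundle formula for $Y\to X_j$
provides the generalised pairs, but their denominators must be bounded. The same
estimate does this. Applied to the fibres of the part of the tower above $X_j$,
it bounds the degree of a birational model of the generic fibre of $Y\to X_j$. A
theorem of Fujino and Mori \cite{FM00} then bounds the denominator on $X_j$. When
we reach the bottom we have a big effective integral divisor of bounded volume on
$X_1$, and the minimal model program in families finishes the proof. The rational
section is handled by counting sections of line bundles.

Several ideas are borrowed. The tower, its construction, and the use of the
negative normal bundle of the section come from \cite{DS21}. Lemma~\ref{lem.t}
adapts \cite[Lemma~6.1]{HMX14} and its proof to generalised pairs. Bounding a
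volume by exchanging part of a boundary for an extremal divisor goes back to
Jiang \cite{Jia18}. It is combined with the canonical bundle formula in
\cite[Proposition~4.4]{DS21}; see \cite{BDY26} for sharp results of this kind
which use BAB. Induction through the fibres of $Y\to X_j$ appears in Jiao's work
\cite{Jiao22}, and the Fujino--Mori bound is combined with effective
birationality in \cite{BZ16}. Step~2 of \S\ref{sec.proof} is a standard argument,
cf.\ \cite[Theorem~1.6]{HMX14} and \cite[\S3]{HJ22}. No result of \cite{DS21} is
assumed.

Section~\ref{sec.prelim} states the results we quote and draws three short
consequences. The tower is built in \S\ref{sec.tower}, the volume estimates are
in \S\ref{sec.vol}, and Theorem~\ref{thm.main} is proved in \S\ref{sec.proof}.

\section{Preliminaries}\label{sec.prelim}

We work over $\cc$ with the terminology of \cite{KM98}. Varieties are normal and
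projective unless the context says otherwise, and divisors have rational
coefficients. We write $a(P,\,\cdot\,)$ for log discrepancies, and $D\preceq D'$
if $D'-D$ is pseudo-effective. An open set is \emph{big} if its complement has
codimension at least two. A prime divisor is \emph{exceptional} for a dominant
rational map if its image has codimension at least two. An \emph{elliptic
fibration} is a contraction whose general fibre is a curve of genus one.

A \emph{Calabi--Yau pair} is a klt pair $(X,\Delta)$ with $K_X+\Delta\equiv0$, or
equivalently $K_X+\Delta\simq0$ \cite[Theorem~4.2]{Amb05}. Its image under a
birational contraction is a Calabi--Yau pair with the same log discrepancies. In
particular, a small modification of a terminal Calabi--Yau variety is again one.

\subsection{Minimal model program}
Besides \cite{BCHM10}, we use the following.

\begin{theorem}\label{thm.mmp}
Let $W\to Z$ be a projective contraction of quasi-projective varieties, and let
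$(W,\Gamma)$ be a $\qq$-factorial klt pair.
\begin{enumerate}
\item \cite[Theorem~1.8]{Bir12} Suppose $K_W+\Gamma\simq R\ge0$ and all
components of $R$ are exceptional over $Z$. Then an MMP over $Z$ terminates and
contracts exactly these components. It changes nothing over the complement of the
image of $R$.
\item \cite[Theorem~1.1]{HX13} If $(W,\Gamma)$ has a good minimal model over a
dense open subset of $Z$, then it has one over $Z$.
\item \cite[Theorem~1.2]{HMX18} If $Z$ is smooth, $(W,\Gamma)$ is log smooth over
$Z$, and one closed fibre has a good minimal model, then $(W,\Gamma)$ has a good
minimal model over $Z$.
\end{enumerate}
\end{theorem}

\subsection{Generalised pairs}\label{sec.gen}
A \emph{nef b-divisor} $\bM$ on $X$ is given by a nef divisor on a resolution of
$X$, on which $\bM$ is said to descend. Its trace on a model $V$ is denoted by
$M_V$, and is pseudo-effective. We say that $p\bM$ is \emph{Cartier} if $pM_V$ is
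Cartier on some model $V$ on which $\bM$ descends. For generalised pairs
$(X,B+\bM)$ and their singularities see \cite[\S4]{BZ16}.

A \emph{generalised Calabi--Yau pair of type $(I,p)$} is a generalised klt pair
$(X,B+\bM)$ such that $K_X+B+M_X\simq0$, the coefficients of $B$ lie in $I$, and
$p\bM$ is Cartier. Its restriction to a general fibre of a contraction is a pair
of the same type.

\begin{theorem}[{\cite[Theorems~1.5, 1.6 and 1.3]{BZ16}}]\label{thm.bz}
Fix positive integers $d,p$ and a DCC set $I\subset[0,\infty)$. Below
$\dim X\le d$, the coefficients of $B$ and $D$ lie in $I$, and $\bM$ is a nef
b-divisor.
\begin{enumerate}
\item Let $(X,B)$ be lc, $p\bM$ Cartier, and $D+M_X$ $\qq$-Cartier. Then the
generalised lc threshold of $D+\bM$ with respect to $(X,B)$ lies in a fixed ACC
set. Here $X$ may be quasi-projective.
\item Let $(X,B+\mu\bM)$ be generalised lc, with $\bM$ Cartier, $\mu\in I$ and
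$K_X+B+\mu M_X\equiv0$. Then the coefficients of $B$ lie in a fixed finite set,
and so does $\mu$ unless $\bM\equiv0$.
\item There is a multiple $m$ of $p$ such that $|m(K_X+B+M)|$ defines a
birational map whenever $(X,B)$ is lc, $pM$ is a nef Cartier divisor, and
$K_X+B+M$ is big.
\end{enumerate}
\end{theorem}

Two facts from \cite{BCHM10} hold for generalised klt pairs
\cite[Lemmas~4.5 and~4.4]{BZ16}. A divisor of log discrepancy at most $1$ appears
on a $\qq$-factorial crepant model with no other exceptional divisors. If the
variety is $\qq$-factorial and the log canonical divisor is not
pseudo-effective, then an MMP ends with a Mori fibre space.

\subsection{Boundedness of pairs}
A set of pairs $(X,\Delta)$ is \emph{log birationally bounded} if there are a
projective family $\mathcal V\to T$ of finite type and a reduced divisor
$\mathcal S$ on $\mathcal V$ as follows. Each $X$ admits a birational map
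$\mathcal V_t\dashrightarrow X$ such that the divisor $\mathcal S_t$ contains the
exceptional divisors and the transform of $\Delta$.

\begin{theorem}[{\cite[Theorem~3.1]{HMX13}, \cite[Theorem~1.3]{HMX14}}]
\label{thm.hmx}
Fix $d$ and $v$. The log smooth pairs $(V,\Sigma)$ of dimension $d$ with $\Sigma$
reduced and $0<\vol(K_V+\Sigma)\le v$ are log birationally bounded.
\end{theorem}

\begin{lemma}\label{lem.bir}
Let $(X,\Delta)$ be a Calabi--Yau pair of dimension at most $d$, let $D\ge\Delta$
be a reduced divisor, and let $\bM$ be a nef b-divisor with $p\bM$ Cartier.
Assume that $D+M_X$ is $\qq$-Cartier and big. Let $\pi\colon V\to X$ be a log
resolution of $(X,D)$ on which $\bM$ descends, and let $\Sigma$ be the sum of
$\pi_*^{-1}D$ and the exceptional divisors. Then $K_V+\Sigma+M_V$ is big, and
$|m(K_X+D+M_X)|$ defines a birational map for a multiple $m=m(d,p)$ of $p$.
\end{lemma}

\begin{proof}
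We have $K_V+\Sigma\simq\sum_{P\subset\Sigma}a(P,X,\Delta)P$, and all these
coefficients are positive. The divisor $\pi^*(D+M_X)-M_V$ is supported on
$\Sigma$. Hence $K_V+\Sigma+M_V\succeq\eta\,\pi^*(D+M_X)$ for small $\eta>0$.
Apply Theorem~\ref{thm.bz}(3) on $V$ and push forward.
\end{proof}

\subsection{Lc-trivial fibrations}\label{sec.cbf}

\begin{theorem}[Canonical bundle formula, {\cite[Theorem~0.2]{Amb04}}]
\label{thm.cbf}
Let $f\colon X\to Z$ be a contraction. Let $\Theta\ge0$ be such that
$K_X+\Theta\simq f^*L$ and $(X,\Theta)$ is klt over the generic point of $Z$.
There is a nef b-divisor $\bM$ on $Z$ such that on every birational model
$\sigma\colon Z'\to Z$
\[
\sigma^*L\simq K_{Z'}+B_{Z'}+M_{Z'},\qquad
B_{Z'}=\sum_{P\subset Z'}\Big(1-\inf_Q\frac{a(Q,X,\Theta)}{\ord_Q(P)}\Big)P,
\]
where $Q$ runs over the prime divisors over $X$ that dominate $P$. In particular
$B_Z\ge0$, and $(Z,B_Z+\bM)$ is generalised klt if $(X,\Theta)$ is klt.
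\end{theorem}

For the rest of this subsection, $Y$ is a terminal Calabi--Yau variety of
dimension $n$, $Y\to Z$ is a contraction with $0<\dim Z<n$, and $B_Z,\bM$ are
defined by $(Y,0)$. By Theorem~\ref{thm.bz}(1), the coefficients of $B_Z$ lie in
a DCC set $I_n\subset[0,1)\cap\qq$ depending only on $n$. We add $\frac1{12}$ to
$I_n$.

\begin{theorem}\label{thm.base}
In this situation the following hold.
\begin{enumerate}
\item \cite[Theorem~4.1]{Amb05} There is a Calabi--Yau pair $(Z,\Gamma)$.
\item \cite[Theorem~4.7]{Amb05} If $B_Z=0$ and $M_Z\simq0$, then $Y\to Z$ becomes
a product over a dense open set after a finite base change that is \'etale in
codimension one.
\item (Kodaira's formula, \cite[Example~7.16]{PS09}) If $Y\to Z$ is elliptic,
then $\bM\simq\frac1{12}j^*\oo_{\pp^1}(1)$, where $j$ is the $j$-invariant.
\item \cite[Theorem~3.1]{FM00} Let $G$ be a smooth model of the generic fibre,
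and let $b>0$ be minimal with $|bK_G|\neq\emptyset$. Let $\beta$ be the middle
Betti number of a smooth model of the associated cyclic cover of degree $b$. Then
$\bM$ can be chosen with $p\bM$ Cartier, where $p$ depends only on $b$ and
$\beta$.
\end{enumerate}
\end{theorem}

By \cite[Definition~2.24]{DS21}, $Y$ is \emph{of product type} as soon as some
birational contraction of $Y$ has a fibration satisfying the conclusion of (2).
This is all we use about the notion. Note that (2) applies when $K_Z\simq0$,
because $B_Z$ is effective and $M_Z$ is pseudo-effective.

\begin{lemma}\label{lem.fm}
Suppose the generic fibre of $Y\to Z$ is birational over $\cc(Z)$ to a
hypersurface of degree at most $e$. Then $\bM$ can be chosen with $p\bM$ Cartier,
where $p=p(n,e)$.
\end{lemma}

\begin{proof}
The hypersurface is a $\cc(Z)$-point of the parameter space of integral
hypersurfaces of dimension less than $n$ and degree at most $e$. Partition this
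space into finitely many smooth connected strata over which the universal
hypersurface has a simultaneous resolution. Plurigenera are constant on each
stratum \cite{Siu02}. So $b$ is constant on each stratum where the Kodaira
dimension is zero. After refining the partition, such a stratum carries a
relative $b$-canonical form, nonzero on every fibre, whose cyclic cover has a
simultaneous resolution. These models give only finitely many values of
$(b,\beta)$, and Theorem~\ref{thm.base}(4) applies.
\end{proof}

\subsection{Birational transformations of fibred Calabi--Yau pairs}

\begin{lemma}\label{lem.lift}
Let $(X,\Delta)$ be a $\qq$-factorial Calabi--Yau pair, $X\to Z$ a contraction,
and $Z\dashrightarrow Z'$ a birational contraction. Let $G$ be a reduced divisor
on $X$, possibly zero, whose components are exceptional over $Z'$. Then there is
a birational contraction $X\dashrightarrow X'$ to a $\qq$-factorial variety which
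contracts exactly $G$, is an isomorphism over the generic point of $Z$, and
induces a morphism $X'\to Z'$.
\end{lemma}

\begin{proof}
Choose a big open set $U\subset Z'$ which is identified with an open subset of
$Z$ and misses the image of $G$. Over $U$, the normalised graph $\bar X$ of
$X\dashrightarrow Z'$ coincides with $X_U$. Take a log resolution $W$ of
$(X,\Delta+G)$ dominating $\bar X$. Let $\Gamma$ be the transform of
$\Delta+\eta G$ plus $1-\eta$ times the sum of the divisors exceptional over $X$.
For small $\eta>0$ the pair $(W,\Gamma)$ is klt, and $K_W+\Gamma\simq R\ge0$,
where $\Supp R$ consists of these exceptional divisors and the transform of $G$.

Run an MMP over $\bar X$ \cite{BCHM10}. It contracts only components of $R$. By
the negativity lemma the outcome is small over $X_U$, so it coincides with $X_U$
over $U$, as $X$ is $\qq$-factorial. Thus what remains of $R$ lies over
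$Z'\setminus U$. Contract it by Theorem~\ref{thm.mmp}(1).
\end{proof}

\section{A structure theorem for the base}\label{sec.tower}

The following is a variant of \cite[Theorem~3.2]{DS21}.

\begin{proposition}\label{prop.tower}
Let $Y\to X$ be as in Theorem~\ref{thm.main}. After replacing $Y$ by a small
modification, there are a birational contraction $X\dashrightarrow X_1$ and
contractions of $\qq$-factorial varieties
\begin{equation}\label{eq.tower}
Y\xrightarrow{f}X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots
\xrightarrow{f_k}X_{k+1}=\mathrm{pt}
\end{equation}
such that
\begin{enumerate}
\item $f$ is induced by the given elliptic fibration,
\item the general fibre of each $f_i$ is Fano of positive dimension, and
\item no $f_i$ has exceptional divisors.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $Y$ by a small $\qq$-factorialisation and start with $X_1=X$. Suppose
that $Y\to X_1\to\dots\to X_j$ has been built and $\dim X_j>0$. Each $X_i$
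carries a Calabi--Yau pair $(X_i,\Gamma_i)$ by Theorem~\ref{thm.base}(1). As $Y$
is not of product type, Theorem~\ref{thm.base}(2) gives $\Gamma_j\ne0$. So a
$K$-MMP on a small $\qq$-factorialisation of $X_j$ ends with a Mori fibre space
$X_j'\to X_{j+1}$. This has no exceptional divisors, since $X'_j$ is
$\qq$-factorial and the relative Picard number is one.

Lift $X_j\dashrightarrow X_j'$ to $X_{j-1},\dots,X_1$ in turn by
Lemma~\ref{lem.lift}, each time taking for $G$ the sum of all the divisors
exceptional over the new base. Finally lift it to $Y$ with $G=0$. The general
fibre of each map is unchanged, and the tower is one step longer. The dimension
drops at each step, so the process ends at a point.
\end{proof}

\section{Boundedness of volumes}\label{sec.vol}

\subsection{Towers of generalised Calabi--Yau pairs}
Fix $d,p,I$ as in Theorem~\ref{thm.vol}. We first show that a definite fraction
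of the boundary can be exchanged for any effective anticanonical divisor.

\begin{lemma}\label{lem.t}
There is a rational number $t=t(d,p,I)\in(0,1)$ with the following property. Let
$(F,B+\bM)$ be a generalised Calabi--Yau pair of type $(I,p)$ and dimension at
most $d$, and let $0\le E\simq-K_F$. Then $(F,(1-t)B+tE+(1-t)\bM)$ is generalised
klt.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $t\to0$. Consider one of
them, and write $\Phi_s=(1-s)B+sE+(1-s)\bM$. The log discrepancies of
$(F,\Phi_s)$ are affine in $s$. So for some $s\in(0,t]$ this pair is generalised
lc and some divisor $S$ has log discrepancy zero.

For $s'<s$ close to $s$, the pair $(F,\Phi_{s'})$ is generalised klt and
$a(S,F,\Phi_{s'})<1$. Pass to a $\qq$-factorial crepant model which contains $S$
and has no other exceptional divisors. Lower the coefficient of $S$ slightly and
run an MMP. This is a $(-S)$-MMP, so it ends with a Mori fibre space $F'\to T$ on
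which $S$ is relatively ample.

Let $B',E'$ be the transforms of $B,E$ on $F'$ with the component $S$ removed.
Put $C=B'+M_{F'}$ and $a=a(S,F,\Phi_0)>0$. The pairs on $F'$ crepant to $\Phi_0$
and $\Phi_s$ give
\[
K_{F'}+S+C\simq aS,\qquad K_{F'}+S+(1-s)C\simq-sE'.
\]
Over $T$ the first divisor is ample and the second is anti-nef. Hence $C$ is
ample over $T$, and $K_{F'}+S+uC\equiv_T0$ for some $u\in[1-s,1)$.

Since $\Phi_s$ is generalised lc, the threshold of $B'+\bM$ with respect to
$(F',S)$ is at least $1-s$. By Theorem~\ref{thm.bz}(1) it is at least $1$ once
$t$ is small. Thus $(F',S+uB'+u\bM)$ restricts on a general fibre $G$ of
$F'\to T$ to a generalised lc pair with numerically trivial log canonical
divisor.

Pass to a subsequence along which $u$ increases strictly to $1$. The numbers $1$
and $u\lambda$, with $\lambda\in I\cup\{1/p\}$, then form a DCC set. Since $C|_G$
is ample, $B'|_G\ne0$ or $\bM|_G\not\equiv0$. By Theorem~\ref{thm.bz}(2), each
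counterexample therefore gives a positive $\lambda\in I\cup\{1/p\}$ with
$u\lambda$ in a fixed finite set. Along a further subsequence $\lambda$ decreases
strictly, contradicting the DCC.
\end{proof}

Let $x$ be a smooth point of $X$, and let $\sigma$ be its blow-up, with
$P=\sigma^{-1}(x)$. For a pseudo-effective $\qq$-Cartier divisor $N$ put
\[
\tau_x(N)=\sup\{c\ge0 : \sigma^*N\succeq cP\}.
\]
This function is homogeneous, and monotone for $\preceq$. If $N$ is big, then
$\tau_x(N)$ is the supremum of $\mult_xE$ over all $0\le E\simq N$. A section of
$lN$ is determined by its jet of order $\lfloor l\tau_x(N)\rfloor$ at $x$, so
\begin{equation}\label{eq.jets}
\vol(N)\le\tau_x(N)^{\dim X}.
\end{equation}
On a point we regard the zero divisor as big, with $\tau=0$.

\begin{proposition}\label{prop.step}
Let $(X,B+\bM)$ be a generalised Calabi--Yau pair of type $(I,p)$ and dimension
at most $d$. Let $f\colon X\to Z$ be a contraction whose general fibre is Fano of
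positive dimension. Let $L$ be a big divisor on $Z$, and assume that $K_X,K_Z,L$
are $\qq$-Cartier. Then $N=-K_X+f^*L$ is big, and for general $x\in X$ and
$z=f(x)$,
\[
\tau_x(N)\le d/t+\tau_z(L-K_Z/t),
\]
where $t$ is given by Lemma~\ref{lem.t}.
\end{proposition}

\begin{proof}
The divisor $-K_X\simq B+M_X$ is pseudo-effective and big over $Z$, so $N$ is
big. As $x$ is general, $z$ is a smooth point, $f$ is flat along $F=f^{-1}(z)$,
$F$ is normal and smooth at $x$, and Lemma~\ref{lem.t} applies to $F$. Let
$0\le E\simq N$, and let $\mu$ be the multiplicity of $E$ at the generic point of
$F$. It suffices to prove two claims.

\smallskip
\noindent\textbf{Claim 1.} $\mult_xE\le\mu+d/t$.

For sufficiently divisible $l$, write $lE$ as the divisor of a section $s$ of
$\oo_X(lN)$. Let $w=(w_1,\dots,w_e)$ be local coordinates at $z$, where
$e=\dim Z$. The map $f$ is smooth along the smooth locus of $F$, and there $s$
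has a leading term
\[
\sum_{|\alpha|=l\mu}s_\alpha w^\alpha .
\]
The $s_\alpha$ are sections of $-lK_F$, and they extend to $F$ by normality.
Choose $s_\alpha\ne0$ and put $E_F=\frac1l\operatorname{div}(s_\alpha)$. The
Taylor expansion of $s$ at $x$ shows that $\mult_xE\le\mu+\mult_xE_F$. By
Lemma~\ref{lem.t} the pair $(F,tE_F)$ is klt, so $t\mult_xE_F<\dim F\le d$.

\smallskip
\noindent\textbf{Claim 2.} $\mu\le\tau_z(L-K_Z/t)$.

We may assume $e>0$. Apply Lemma~\ref{lem.t} to a fibre that is general with
respect to $E$. It shows that $(X,(1-t)B+tE+(1-t)\bM)$ is generalised klt over
the generic point of $Z$. The log canonical divisor of this pair is
$\qq$-linearly equivalent to $tf^*L$.

We trade a little of $E$ to obtain an ordinary pair. Take a log resolution
$\pi\colon V\to X$ on which $\bM$ descends, and write $\pi^*E\simq A+C$ with $A$
ample and $C\ge0$. For small rational $\eta>0$ choose a general effective divisor
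$A_\eta$ in the ample class $(1-t)M_V+\eta A$, and set
\[
\Theta=(1-t)B+(t-\eta)E+\pi_*(A_\eta+\eta C).
\]
Then $K_X+\Theta\simq tf^*L$. The crepant boundary on $V$ has changed by
$\eta(C-\pi^*E)+A_\eta$, so $(X,\Theta)$ is klt over the generic point of $Z$.

Apply Theorem~\ref{thm.cbf} on the blow-up $\sigma\colon Z'\to Z$ of $z$, with
$P=\sigma^{-1}(z)$. The divisor $Q$ obtained by blowing up the generic point of
$F$ dominates $P$, and
\[
\ord_Q(P)=1,\qquad a(Q,X,\Theta)\le e-(t-\eta)\mu .
\]
Together with $B_Z\ge0$, this gives $B_{Z'}\ge(1-e+(t-\eta)\mu)P$. Since
$K_{Z'}=\sigma^*K_Z+(e-1)P$, we obtain
\[
\sigma^*(tL-K_Z)\simq(e-1)P+B_{Z'}+M_{Z'}\succeq(t-\eta)\mu P .
\]
Let $\eta\to0$ and divide by $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.vol}]
Put $N_{k+1}=0$ and $N_i=-K_{X_i}+f_i^*N_{i+1}$, so that $N_1$ is the divisor in
the statement. Each $N_i$ is big by Proposition~\ref{prop.step}, and hence
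$-K_{X_i}\preceq N_i$. Let $x\in X_1$ be general and put
$\tau_i=\tau_{g_i(x)}(N_i)$. The same proposition gives
\[
\tau_i+d\le(1+1/t)(\tau_{i+1}+d),\qquad\tau_{k+1}=0 .
\]
As $k\le d$, we get $\tau_1\le d(1+1/t)^d$. Now use \eqref{eq.jets}.
\end{proof}

\subsection{Towers under an elliptic Calabi--Yau variety}
From now on, a quantity is called bounded if it is bounded in terms of $n$ only.
The next lemma passes from a polarisation of the base to one of the total space.

\begin{lemma}\label{lem.sec}
Let $f\colon Y\to X$ be an elliptic fibration, with $Y$ a terminal Calabi--Yau
variety of dimension at most $n$. Let $S$ be the closure of a rational section,
and let $H\ge0$ be a big $\qq$-Cartier integral divisor on $X$. Put
$D=S+\Supp f^*H$. Then $\vol(D)\le n\vol(H)$, and $|m(K_Y+D)|$ defines a
birational map for some $m=m(n)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is $\qq$-factorial. As $S$ is effective and big over $X$,
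the divisor $D$ is big. So the second assertion follows from Lemma~\ref{lem.bir}.

A terminal variety is smooth in codimension two. Hence there is a big smooth open
set $U\subset X$ on which the section is a morphism $\iota$ into the smooth locus
of $Y$. Put $L=-\iota^*S$. By adjunction $L\simq-K_U$, so a positive multiple
$qL$ has a nonzero section, by Theorem~\ref{thm.base}(1). As $H$ is big, there is
$l_0$ such that $l_0H+jL$ has a nonzero section for $0\le j<q$, and therefore for
all $j\ge0$.

Over $U$ we have $D\le S+f^*H$. Filter the sections of $lS+lf^*H$ by their order
of vanishing along $S$. This order is at most $l$, as one sees on the generic
fibre. Thus
\[
h^0(Y,lD)\le\sum_{j=0}^{l}h^0(U,lH-jL)\le(l+1)\,h^0(X,(l+l_0)H),
\]
and letting $l\to\infty$ gives $\vol(D)\le\dim Y\cdot\vol(H)$.
\end{proof}

\begin{proposition}\label{prop.H}
Consider a tower \eqref{eq.tower} and a Calabi--Yau pair $(X_1,\Delta_1)$ with
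coefficients in $I_n$. Then $X_1$ carries a big integral divisor $H\ge\Delta_1$
of bounded volume.
\end{proposition}

\begin{proof}
Put $(B_1,\bM_1)=(\Delta_1,0)$. For $2\le i\le k$ let $(X_i,B_i+\bM_i)$ be given
by the canonical bundle formula for $Y\to X_i$. All the $B_i$ have coefficients
in $I_n$. Let $\delta$ be the least positive element of $I_n$. For
$2\le j\le k+1$ consider the following statements.
\begin{itemize}
\item[$(a_j)$] The $\bM_i$ with $i<j$ can be chosen with $p\bM_i$ Cartier, for a
bounded $p$.
\item[$(b_j)$] There is an integral divisor $H\ge\Delta_1$ on $X_1$ whose
restriction to a general fibre $F$ of $g_j\colon X_1\to X_j$ is big of bounded
volume.
\end{itemize}
Statement $(a_2)$ is trivial and $(b_{k+1})$ is the proposition. As $k<n$, it
suffices to prove two implications.

\smallskip
\noindent$(a_j)\Rightarrow(b_j)$. On $X_1$ put
\[
N=-\sum_{i<j}g_i^*K_{X_i},\qquad B=\sum_{i<j}g_i^*B_i,\qquad
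\bM=\sum_{i<j}g_i^*\bM_i,\qquad D=\Supp B .
\]
The maps $g_i$ have no exceptional divisors. Therefore $\delta D\le B$, and the
trace $M=M_{X_1}$ is the sum of the pullbacks of the traces of the $\bM_i$ on the
$X_i$. In particular $N\simq B+M$.

The fibres of $X_1,\dots,X_j$ over a general point of $X_j$ satisfy the
hypotheses of Theorem~\ref{thm.vol}. So $N|_F$ is big of bounded volume, and
$(D+M)|_F$ is big. Apply Lemma~\ref{lem.bir} to $(F,\Delta_1|_F)$. For a bounded
$m$, the integral divisor $m(K_{X_1}+D+M)$ defines a birational map on the
general fibre, and hence on the generic fibre. So there is an integral divisor
$H_0\ge0$ on $X_1$ linearly equivalent to it on the generic fibre. Put $H=H_0+D$.
Then $H|_F$ is big. Since $-K_F$ and $M|_F$ are pseudo-effective,
\[
H|_F\preceq\frac{m+1}{\delta}\,N|_F .
\]

\smallskip
\noindent$(b_j)\Rightarrow(a_{j+1})$ for $j\le k$. Let $G$ be a general fibre of
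$Y\to X_j$, and let $S\subset Y$ be the closure of the rational section of $f$.
Apply Lemma~\ref{lem.sec} to $G\to F$ and $H|_F$. It shows that
$m(K_Y+S+\Supp f^*H)$ has bounded volume and defines a birational map on $G$, and
hence on the generic fibre. By general projection, the generic fibre is
birational over $\cc(X_j)$ to a hypersurface of bounded degree. Now
Lemma~\ref{lem.fm} bounds the denominator of $\bM_j$.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
In Steps 2 and 4 we use Noetherian induction on a parameter space $T$. So we may
assume that $T$ is smooth, affine and irreducible, and that the points arising
from our fibrations are dense. We may also shrink $T$, pass to a finite cover,
and treat finitely many cases separately.

\smallskip
\noindent\textbf{Step 1.} \emph{The bases carry log birationally bounded
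Calabi--Yau pairs $(X,\Delta)$ with coefficients in $I_n$.}

Take $\Delta=B_X+\frac1{12}J$, where $J$ is a general fibre of the $j$-invariant,
or $J=0$ if $j$ is constant. This gives a Calabi--Yau pair by
Theorem~\ref{thm.base}(3). Take the tower of Proposition~\ref{prop.tower}, let
$\Delta_1$ be the pushforward of $\Delta$ to $X_1$, and take $H$ from
Proposition~\ref{prop.H}.

Define $(V,\Sigma)$ as in Lemma~\ref{lem.bir}, for $(X_1,\Delta_1)$, $D=\Supp H$
and $\bM=0$, with $V$ dominating $X$. Then
\[
0<\vol(K_V+\Sigma)\le\vol(K_{X_1}+D)\le\vol(H).
\]
The divisor $\Sigma$ contains the transform of $\Delta$ and every divisor
exceptional over $X$. So Theorem~\ref{thm.hmx} gives the assertion.

\smallskip
\noindent\textbf{Step 2.} \emph{The bases are bounded up to isomorphism in
codimension one.}

By Theorem~\ref{thm.bz}(2), the coefficients of $\Delta$ lie in a fixed finite
set. Moreover, all log discrepancies of $(X,\Delta)$ exceed a fixed rational
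$\epsilon>0$. Indeed, extracting divisors with log discrepancies decreasing to
$0$ would give Calabi--Yau pairs with a coefficient increasing to $1$, against
the same theorem.

Let $(\mathcal V,\mathcal S)\to T$ be the family from Step 1. We may assume that
it is log smooth. Let $V=\mathcal V_t$ correspond to $(X,\Delta)$, and let
$(V,\Delta_V)$ be the crepant sub-pair. Then
$\Delta_V\le(1-\epsilon)\mathcal S_t$, so every prime divisor $P$ on $X$
satisfies
\[
a(P,V,(1-\epsilon)\mathcal S_t)\le a(P,X,\Delta)\le1 .
\]
By \cite[Proposition~2.36]{KM98}, the pair $(\mathcal V,(1-\epsilon)\mathcal S)$
has a log resolution on which the positive part of the crepant boundary has
smooth support. After shrinking $T$, the same holds on each fibre, and then every
such $P$ appears as a divisor on the fibre \cite[Corollary~2.31]{KM98}. Replace
$\mathcal V$ by this resolution and add the exceptional divisors to $\mathcal S$.
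Now $V\dashrightarrow X$ is a birational contraction.

Let $\Gamma_V$ be the transform of $\Delta$ plus $1-\epsilon$ times the sum of
the divisors exceptional over $X$. It is supported on $\mathcal S_t$, and its
coefficients lie in a finite set. So we may assume that it is the restriction of
one boundary $\Gamma$ on $\mathcal V$. We have
$K_V+\Gamma_V\simq\Gamma_V-\Delta_V\ge0$, and the components of this divisor are
exactly the divisors exceptional over $X$. Hence a small $\qq$-factorialisation
of $(X,\Delta)$ is a good minimal model of $(V,\Gamma_V)$.

By Theorem~\ref{thm.mmp}(3), $(\mathcal V,\Gamma)$ has a minimal model
$\mathcal X$ over $T$. After shrinking $T$, the fibre $\mathcal X_t$ is a minimal
model of $(V,\Gamma_V)$, not necessarily $\qq$-factorial. It is therefore
isomorphic to $X$ in codimension one \cite[Theorem~3.52]{KM98}.

\smallskip
\noindent\textbf{Step 3.} \emph{The fibrations are birationally bounded over
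these bases.}

Replace $Y$ by a small $\qq$-factorialisation. By Lemma~\ref{lem.lift} with
$G=0$, we may then assume that $X=\mathcal X_t$. So $X$ has bounded degree in a
fixed projective space. Let $A$ be a general hyperplane section, let $S$ be the
closure of the rational section, and put $D=S+f^*A$, where $f\colon Y\to X$.

By Lemma~\ref{lem.sec}, general sections of $m(K_Y+D)$ map $Y$ birationally onto
its image in $\pp^{n+1}$. The closure $\bar Y$ of the image of $Y$ in
$\pp^{n+1}\times X$ has degree at most
\[
\vol(m(K_Y+D)+f^*A)\le(m+1)^n\vol(D)\le n(m+1)^nA^{n-1}
\]
in the Segre embedding. By the theory of Chow varieties, the morphisms
$\bar Y\to X$ are fibres of a single family $\bar{\mathcal Y}\to\mathcal X\to T$,
for a new parameter space $T$ of finite type.

\smallskip
\noindent\textbf{Step 4.} \emph{Conclusion.}

Let $\mathcal W\to\bar{\mathcal Y}$ be a resolution. After shrinking $T$, it is a
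fibrewise resolution and $\mathcal X$ is normal. Since the points arising from
our fibrations are dense, the general fibre of $\mathcal W\to\mathcal X$ is a
smooth curve of genus one. By Theorem~\ref{thm.mmp}(2), $\mathcal W$ has a
minimal model $\mathcal Y$ over $\mathcal X$.

After shrinking $T$ again, $\mathcal Y_t$ is terminal and birational to $Y$ over
$X=\mathcal X_t$. Both $Y$ and $\mathcal Y_t$ are terminal with canonical divisor
nef over $X$, so they are isomorphic in codimension one
\cite[Theorem~3.52]{KM98}.
\end{proof}

\end{document}
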